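\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof:\ }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gL}{\mathfrak{L}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\f}{\varphi}
\newcommand{\ot}{\otimes}

\begin{document}

\begin{center}
{\LARGE Classification of hyper-K\"ahler symmetric spaces\\[4pt] of arbitrary signature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
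\end{center}

\begin{quote}
\centerline{\bf Abstract}
We classify simply connected hyper-K\"ahler symmetric spaces with no restriction on signature or holonomy. The dimension of such a space is bounded in terms of the number of its parallel vector fields alone. For every $m$ we construct a finite-dimensional representation of a linear algebraic group $\GL(m,\bH)\ltimes U$ whose orbits correspond bijectively to the spaces with at most $4m$ independent parallel vector fields. The quartic polynomials of Alekseevsky and Cort\'es form one graded component of this representation. We compute the first five components, which suffice up to index $12$. A real Lie algebra embeds into the holonomy algebra of some hyper-K\"ahler symmetric space if and only if it is nilpotent. Complex hyper-K\"ahler symmetric spaces are classified as well.
\end{quote}

\section{Introduction}

A pseudo-Riemannian manifold $(M,g)$ is a symmetric space if the geodesic reflection in each of its points extends to an isometry of $M$. It is hyper-K\"ahler if it carries three parallel orthogonal complex structures $J_1,J_2,J_3=J_1J_2$. Its signature is then of the form $(4p,4q)$, and we call $4\min(p,q)$ its index. All symmetric spaces in this paper are simply connected.

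A symmetric space is determined by its curvature tensor at one point, so the classification problem is algebraic. It was solved by Cartan for definite metrics and by Berger \cite{B} for semisimple transvection groups. Beyond this, complete lists require a small index, as in the work of Cahen and Wallach \cite{CW} and of Cahen and Parker \cite{CP}; see \cite{KO2} for a survey.

Alekseevsky and Cort\'es \cite{AC} showed that hyper-K\"ahler symmetric spaces correspond to the quartic forms $S$ on a complex symplectic vector space $E$ which satisfy a reality condition and the quadratic equations
\begin{equation}\label{main}
S_{a,b}\cdot S=0\qquad\mbox{for all } a,b\in E .
\end{equation}
Here $S_{a,b}\in{\rm sp}(E)$ is the contraction of $S$ with $a$ and $b$. Every quartic with Lagrangian support is a solution, and Theorem 3 of \cite{AC} asserts that there are no others. This would imply that the holonomy is always Abelian. Kath and Olbrich \cite{KO1} found a counterexample of signature $(4,12)$. They also proved that the transvection group is always nilpotent, classified the spaces of index $4$, and gave a classification scheme for general index. The input of that scheme is an arbitrary nilpotent Lie algebra with a suitable action of ${\rm Sp}(1)$, together with a cocycle subject to quadratic equations and admissibility conditions.

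In this paper we parametrize all solutions of (\ref{main}) by the points of vector spaces, with no equations left to solve. We organize the spaces by their number of parallel vector fields, which is always a multiple of $4$. The main result is as follows, see Theorems \ref{finiteThm} and \ref{realThm}.

Let $V=\bC^{2m}=\bH^m$. Let $F(V)$ be the free algebra generated by $V$ with a totally symmetric ternary product for which all operators $\{a,b,\cdot\}$ are derivations. Let $P(V)$ be the space of invariant skew-symmetric bilinear forms on $F(V)$, and let $G(V)$ be the automorphism group of $F(V)$. The quaternionic structure of $V$ induces real structures $\tau$ on $P(V)$ and $G(V)$.

\begin{quote}
{\it The algebra $F(V)$ is finite-dimensional. The orbits of the algebraic group $G(V)^\tau=\GL(m,\bH)\ltimes U(V)^\tau$, with $U(V)$ unipotent, on the finite-dimensional vector space $P(V)^\tau$ correspond bijectively to the isomorphism classes of hyper-K\"ahler symmetric spaces with at most $4m$ linearly independent parallel vector fields.}
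\end{quote}

In particular, the dimension of a hyper-K\"ahler symmetric space is bounded by a function of the number of its parallel vector fields. This fails for general symmetric spaces: the Cahen--Wallach spaces have one parallel vector field and arbitrary dimension. The space $P(V)$ is graded, and in terms of Schur functors it begins with
\[
\Lambda^2V^*\ \oplus\ S^4V^*\ \oplus\ S_{(3,3)}V^*\ \oplus\ S_{(4,2,2)}V^*\ \oplus\ \cdots .
\]
The first summand gives the flat spaces and the second gives the spaces of \cite{AC}. For $m=1$ the third summand gives the example of \cite{KO1}. No finite number of summands suffices for all $m$, since every nilpotent Lie algebra occurs inside some holonomy algebra (Theorem \ref{holThm}). We list all spaces with four parallel vector fields, and we determine all the summands needed up to index $12$.

The same method classifies complex hyper-K\"ahler symmetric spaces (Theorem \ref{cxThm}). As a by-product, a conjecture of Friedmann, Hanlon and Wachs \cite{FHW} on free Filippov algebras turns out to be false.

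The idea of describing metric algebras by invariant forms on a free algebra is due, for nilpotent Lie algebras of fixed nilpotency class, to Benito, de-la-Concepci\'on and Laliena \cite{BCL}. The new point here is that the nilpotency class need not be fixed. We prove this by applying the Kostrikin--Zel'manov theorem on sandwich elements \cite{KZ} to a Lie algebra of vector fields of the kind used by Cantarini and Kac \cite{CK}. For each $m$, the representation $P(V)$ can be computed by a terminating procedure of linear algebra. We do not obtain a closed formula for all its components, nor the exact growth of its dimension.

\section{Symmetric spaces and triple systems}

\subsection{Basic facts about hyper-K\"ahler symmetric spaces}

Isomorphisms of hyper-K\"ahler manifolds are isometries preserving $J_1,J_2,J_3$. {\bf Complex hyper-K\"ahler symmetric spaces} are defined in the same way as real ones, with a holomorphic metric and complex linear $J_\alpha$. Their dimensions and their parallel vector fields are counted over $\bC$.

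Let $H=\bC^2$, with its standard symplectic form $\omega_H$ and quaternionic structure $j_H$. Let $(E,\omega)$ be a finite-dimensional complex symplectic vector space and $S$ a symmetric $4$-linear form on $E$. Define $S_{a,b}\in{\rm sp}(E)$ by $\omega(S_{a,b}c,e)=S(a,b,c,e)$, and let $\gh$ be the span of all $S_{a,b}$. A quaternionic structure on $E$ is an antilinear map $j$ with $j^2=-1$. We call it {\bf compatible} if $j^*\omega=\bar\omega$ and $j^*S=\bar S$.

We use the following result, which is Theorems 1 and 2 and Proposition 8 of \cite{AC}. It does not depend on Theorem 3 of that paper; see also \cite[Section 5]{KO1}.

\begin{Th}\label{ACThm}
\begin{enumerate}
\item[(i)] If $S$ satisfies (\ref{main}), then the bracket $[h\ot a,h'\ot b]=\omega_H(h,h')S_{a,b}$ makes $\gh+H\ot E$ the Lie algebra of a complex hyper-K\"ahler symmetric space, with tangent space $H\ot E$ and holonomy algebra $\gh$. This is a bijection between the isomorphism classes of such triples $(E,\omega,S)$ and those of complex hyper-K\"ahler symmetric spaces.
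\item[(ii)] A compatible quaternionic structure $j$ defines a real form, with tangent space $(H\ot E)^{j_H\ot j}$ and holonomy algebra $\{X\in\gh\mid Xj=jX\}$. Its signature is the real signature of the Hermitian form $\omega(\cdot,j\cdot)$. This is a bijection between the isomorphism classes of such quadruples $(E,\omega,S,j)$ and those of hyper-K\"ahler symmetric spaces.
\end{enumerate}
\end{Th}

\subsection{Triple systems}

\begin{Def}
A {\bf triple system} is a complex vector space $E$, of any dimension, with a totally symmetric trilinear product $\{\cdot,\cdot,\cdot\}$ such that every operator $L_{a,b}=\{a,b,\cdot\}$ is a derivation:
\begin{equation}\label{der}
L_{a,b}\{x,y,z\}=\{L_{a,b}x,y,z\}+\{x,L_{a,b}y,z\}+\{x,y,L_{a,b}z\}.
\end{equation}
A skew-symmetric bilinear form $\f$ on $E$ is {\bf invariant} if
\begin{equation}\label{inv}
\f(\{a,b,c\},e)=\f(\{a,b,e\},c).
\end{equation}
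A {\bf metric} triple system is a finite-dimensional one with a nondegenerate invariant form $\omega$. A {\bf quaternionic structure} on a triple system is an antilinear automorphism $j$ with $j^2=-1$. In the metric case we also require $j^*\omega=\bar\omega$.
\end{Def}

Triple systems are the purely odd superalgebra version of Filippov's $3$-Lie algebras \cite{F}. The finite-dimensional ones were studied, as commutative ternary Leibniz algebras, by Pojidaev \cite{P}.

We write $x^3=\{x,x,x\}$. We denote by $E^{(k)}$ the span of all monomials with at least $k$ brackets in elements of $E$, and by $Z=\{z\mid\{E,E,z\}=0\}$ the centre of $E$.

\begin{Prop}\label{dictProp}
Complex hyper-K\"ahler symmetric spaces correspond bijectively, up to isomorphism, to metric triple systems $E$. Real ones correspond to metric triple systems with a quaternionic structure. In both cases the space has dimension $2\dim_\bC E$, and its parallel vector fields form a space of dimension $2\dim_\bC E/E^{(1)}$.
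\end{Prop}

\pf Put $\{a,b,c\}=S_{a,b}c$. For a symmetric product, (\ref{inv}) says that $\omega(\{a,b,c\},e)$ is totally symmetric. Since $L_{a,b}$ then preserves $\omega$, equation (\ref{der}) is equivalent to (\ref{main}). Given $j^*\omega=\bar\omega$, the condition $j^*S=\bar S$ says that $j$ preserves the product. So the first assertions restate Theorem \ref{ACThm}.

Parallel vector fields correspond to the tangent vectors annihilated by the holonomy algebra. These form $H\ot Z$ in the complex case and a real form of $H\ot Z$ in the real case. Finally $Z=(E^{(1)})^\perp$ by (\ref{inv}). \qed

\begin{Lem}\label{moveLem}
Let $\f$ be an invariant form on a triple system.
\begin{enumerate}
\item[(i)] The kernel of $\f$ is an ideal.
\item[(ii)] Let $w,w'$ be monomials with $r$ and $s$ brackets, and let $e$ be one of the arguments of $w'$. Then $\f(w,w')=\pm\f(w'',e)$, where $w''$ is a monomial with $r+s$ brackets in the remaining arguments of $w$ and $w'$.
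\end{enumerate}
\end{Lem}

\pf (i) follows directly from (\ref{inv}). For (ii), write $w'=\{a,b,c\}$ with $e$ occurring in $c$. Then $\f(w,w')=-\f(\{a,b,w\},c)$, and we conclude by induction on $s$. \qed

\section{Structure of hyper-K\"ahler symmetric spaces}

\subsection{Definitions}

Let $V$ be a finite-dimensional complex vector space. The {\bf free triple system} $F=F(V)$ is the span of all formal monomials in elements of $V$, modulo trilinearity, total symmetry and (\ref{der}). Every linear map from $V$ to a triple system extends uniquely to a homomorphism defined on $F$. The number of brackets defines a grading
\[
F=\bigoplus_{k\ge0}F^k,\qquad F^0=V,\quad F^1=S^3V,
\]
by finite-dimensional $\GL(V)$-modules.

An element $s$ of a Lie algebra over $\bC$ is a {\bf sandwich} if $(\ad s)^2=0$. The usual second condition $\ad s\,\ad x\,\ad s=0$ follows by expanding $\ad[s,[s,x]]=0$.

\begin{Th}[Kostrikin and Zel'manov \cite{KZ}]\label{KZThm}
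A Lie algebra generated by finitely many sandwiches is nilpotent.
\end{Th}

\subsection{Finite-dimensionality of the free triple system}

Let $E$ be any triple system. The polynomial maps $E\to E$ form a Lie algebra under
\[
[X,Y](x)=dY_x(X(x))-dX_x(Y(x)).
\]
We regard elements of $E$ as constant maps, and we put
\[
\gh={\rm span}\{L_{a,b}\mid a,b\in E\},\qquad q_a(x)=\tfrac12\{a,x,x\},\qquad \mu(x)=\tfrac16x^3 .
\]

\begin{Lem}\label{LieLem}
For $a,b\in E$ and $D\in\gh$ we have
\begin{gather}
[a,\mu]=q_a,\qquad [a,q_b]=L_{a,b},\qquad [a,D]=Da,\qquad [D,q_a]=-q_{Da},\label{br1}\\
[\mu,D]=[\mu,q_a]=[q_a,q_b]=0.\label{br2}
\end{gather}
The space $\gL=E+\gh+\{q_a\mid a\in E\}+\bC\mu$ is a Lie algebra, and $\mu$ is a sandwich of $\gL$.
\end{Lem}

\pf The first three formulas in (\ref{br1}) are immediate. The fourth, and $[\mu,D]=0$, express that $D$ is a derivation. By (\ref{der}), $\gh$ is closed under commutators.

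Put $u=\{a,x,x^3\}$ and $v=\{x,x,\{a,x,x\}\}$. Applying the derivation $L_{a,x}$ to $x^3$ gives $u=3v$. Applying $L_{x,x}$ to $\{a,x,x\}$ gives $v=v+2u$. Hence
\begin{equation}\label{van}
\{a,x,x^3\}=\{x,x,\{a,x,x\}\}=0 ,
\end{equation}
and $[\mu,q_a](x)=\frac16u-\frac14v=0$. It follows that
\[
0=[a,[\mu,q_b]]=[q_a,q_b]+[\mu,L_{a,b}]=[q_a,q_b].
\]
So $\gL$ is a Lie algebra. The image of $\ad\mu$ consists of the $q_a$, and these commute with $\mu$. \qed

\begin{Th}\label{finiteThm}
The free triple system $F(V)$ is finite-dimensional. Moreover $F^{k+1}=\{V,V,F^k\}$ for all $k\ge0$.
\end{Th}

\pf Apply Lemma \ref{LieLem} to $E=F$, and let $\gM\subset\gL$ be the subalgebra generated by $V$ and $\mu$. The constant maps in $\gM$ form a subspace of $F$ which contains $V$. This subspace is closed under the product, because $\{a,b,c\}=[c,[b,[a,\mu]]]$. Hence $F\subset\gM$, and it suffices to prove that $\gM$ is finite-dimensional.

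For $v\in V$ we have $(\ad v)^4=0$ on $\gL$, so $\exp\ad v$ is an automorphism of $\gL$. Therefore all the elements
\[
\mu_v=(\exp\ad v)\mu=\mu+q_v+\tfrac12L_{v,v}+\tfrac16v^3,\qquad v\in V,
\]
are sandwiches. Let $\Sigma$ be their span. Separating the homogeneous components in $v$ and polarizing, we find
\[
\Sigma=\bC\mu+\{q_v\mid v\in V\}+{\rm span}\{L_{v,v'}\mid v,v'\in V\}+F^1 .
\]
This space is finite-dimensional and stable under $\ad V$. The subalgebra $\gN$ generated by $\Sigma$ is thus generated by finitely many sandwiches. By Theorem \ref{KZThm} it is nilpotent, and being finitely generated it is finite-dimensional. It is stable under the derivations $\ad v$, and $[V,V]=0$. So $V+\gN$ is a finite-dimensional subalgebra containing $V$ and $\mu$, and hence containing $\gM$.

For the last assertion, let $C\subset F$ be the span of the elements $L_{v_1,v_1'}\cdots L_{v_k,v_k'}v_0$, where $k\ge0$ and all arguments lie in $V$. By (\ref{br1}) and (\ref{br2}), the space
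\[
C+{\rm span}\{L_{v,c}\mid v\in V,\ c\in C\}+\{q_c\mid c\in C\}+\bC\mu
\]
is stable under $\ad V$ and $\ad\mu$. It contains $V$ and $\mu$, so it contains $\gM$. Comparing constant maps gives $C=F$. \qed

Thus $F(V)$ can be computed degree by degree, and the computation ends at the first $k$ with $F^k=0$.

\begin{Cor}\label{nilCor}
A finitely generated triple system $E$ is finite-dimensional. It satisfies $E^{(k+1)}=\{E,E,E^{(k)}\}$ for all $k$, and $E^{(k)}=0$ for large $k$.
\end{Cor}

\pf There is a surjection $\pi:F(V)\to E$, and $E^{(k)}=\pi(\bigoplus_{i\ge k}F^i)$. \qed

In particular the holonomy algebra $\gh$ of a hyper-K\"ahler symmetric space is nilpotent, as was proved in \cite{KO1}.

\subsection{Relation with free Filippov algebras}

Let $\rho_{3,k}$ be the representation of the symmetric group $\mathfrak S_{2k+1}$ on the multilinear part with $k$ brackets of the free $3$-Lie algebra. Making all generators odd twists it by the sign character. So the multilinear part of $F^k(\bC^{2k+1})$ is $\rho_{3,k}\ot{\rm sgn}$. By Schur--Weyl duality, the multiplicity of the Schur module $S_\lambda V$ in $F^k(V)$ is that of the transposed diagram in $\rho_{3,k}$, for all $\lambda$ with at most $\dim V$ rows.

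The decomposition of $\rho_{3,k}$ is known for $k\le4$; see \cite[Theorems 1.2, 1.3 and Table 1]{FHW}. After transposition it says that $F^k$ is the direct sum of the following Schur modules, each occurring once:
\begin{equation}\label{table}
\begin{array}{ll}
k=1:&(3)\\
k=2:&(3,2)\\
k=3:&(4,2,1),\ (3,2,2)\\
k=4:&(5,2,2),\ (4,4,1),\ (5,2,1,1),\ (4,3,1,1),\\
&(4,2,2,1),\ (3,3,2,1),\ (3,2,2,2).
\end{array}
\end{equation}
Conjecture 1.6 of \cite{FHW} predicts that $\rho_{3,k}$ has a constituent with exactly $d$ columns whenever $3\le d<k$. Theorem \ref{finiteThm}, applied to $V=\bC^d$, disproves this.

\begin{Cor}
For fixed $d$ and all sufficiently large $k$, every irreducible constituent of $\rho_{3,k}$ has more than $d$ columns.
\end{Cor}

\section{Complex hyper-K\"ahler symmetric spaces}

\subsection{The group $G(V)$ and the module $P(V)$}

\begin{Lem}\label{genLem}
Let $E$ be a finite-dimensional triple system. A homomorphism $\pi:F(V)\to E$ is surjective if and only if the induced map $V\to E/E^{(1)}$ is surjective.
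\end{Lem}

\pf The condition is clearly necessary. Conversely, suppose $E=\pi(V)+E^{(1)}$. Substituting this into monomials gives $E^{(k)}\subset\pi(F)+E^{(k+1)}$ for all $k$. Since $E^{(k)}=0$ for large $k$, we get $E=\pi(F)$. \qed

Let $G(V)={\rm Aut}\,F(V)$. Endomorphisms of $F$ correspond to linear maps $V\to F$. By Theorem \ref{finiteThm} and Lemma \ref{genLem}, an endomorphism is invertible exactly when its component $V\to V$ is invertible. Hence
\[
G(V)=\GL(V)\ltimes U(V)
\]
is a linear algebraic group. The unipotent group $U(V)$ consists of the automorphisms given on $V$ by $v\mapsto v+n(v)$, with $n\in\Hom(V,F^{(1)})$ arbitrary.

Let $P(V)$ be the vector space of invariant skew-symmetric forms on $F(V)$. It is a finite-dimensional $G(V)$-module. Since (\ref{inv}) is homogeneous,
\[
P(V)=\bigoplus_{k\ge0}P^k,
\]
where $P^k$ consists of the invariant forms which vanish on $F^r\times F^s$ unless $r+s=k$. Each $P^k$ is $\GL(V)$-invariant. An element of $U(V)$ changes a form in $P^k$ by an element of $P^0\oplus\dots\oplus P^{k-1}$.

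\begin{Lem}\label{liftLem}
Let $\pi,\pi':F(V)\to E$ be surjective homomorphisms. Then $\pi'=\pi\circ\alpha$ for some $\alpha\in G(V)$.
\end{Lem}

\pf The induced maps $\bar\pi,\bar\pi':V\to E/E^{(1)}$ are surjective, so $\bar\pi'=\bar\pi\circ g$ for some $g\in\GL(V)$. Then $\pi'-\pi\circ g$ maps $V$ into $E^{(1)}=\pi(F^{(1)})$. It can therefore be written as $\pi\circ n$ with $n\in\Hom(V,F^{(1)})$. Let $\alpha$ be the automorphism extending $g+n$. The homomorphisms $\pi'$ and $\pi\circ\alpha$ agree on $V$, hence on $F$. \qed

\subsection{Classification of complex hyper-K\"ahler symmetric spaces}

For $\f\in P(V)$ put
\[
E_\f=F(V)/\ker\f .
\]
By Lemma \ref{moveLem} and Theorem \ref{finiteThm} this is a metric triple system. Let $M^\bC_\f$ be the corresponding complex hyper-K\"ahler symmetric space.

\begin{Th}\label{cxThm}
Let $V=\bC^d$. The map $\f\mapsto M^\bC_\f$ induces a bijection from the set of $G(V)$-orbits on $P(V)$ onto the set of isomorphism classes of complex hyper-K\"ahler symmetric spaces with at most $2d$ linearly independent parallel vector fields.
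\end{Th}

\pf By Proposition \ref{dictProp} we have to classify the metric triple systems $(E,\omega)$ with $\dim E/E^{(1)}\le d$. Each $E_\f$ is such a system, since it is generated by the image of $V$. Forms in the same orbit give isomorphic systems.

Given $(E,\omega)$, choose a linear map $V\to E$ which is surjective modulo $E^{(1)}$. By Lemma \ref{genLem} it extends to a surjection $\pi:F\to E$. The form $\f=\pi^*\omega$ lies in $P(V)$, and its kernel is $\ker\pi$. Hence $E\cong E_\f$.

If $E_\f\cong E_{\f'}$, then $\f=\pi^*\omega$ and $\f'=\pi'^*\omega$ for two surjections onto the same metric triple system. By Lemma \ref{liftLem}, $\f'=\alpha^*\f$ for some $\alpha\in G(V)$. \qed

\subsection{The first components of $P(V)$}

We need a version of the cotangent construction of \cite[Section 5]{KO1}.

\begin{Lem}\label{cotLem}
Every finite-dimensional triple system $E$ is a subsystem of a metric triple system $E\oplus E^*$, in which $\omega(a,\xi)=\xi(a)$ for $a\in E$ and $\xi\in E^*$.
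\end{Lem}

\pf Give $E\oplus E^*$ its canonical symplectic form, and denote the Poisson bracket by $(\cdot,\cdot)$. Define a symmetric $4$-linear form by $S(a,b,c,\xi)=\xi(\{a,b,c\})$, and let it vanish unless exactly one argument lies in $E^*$. The corresponding product extends that of $E$. As a polynomial, $S$ is a multiple of $s(x,p)=p(\mu(x))$. For $a\in E$ and $\xi\in E^*$, equations (\ref{br2}) and (\ref{van}) give
\[
(s,\partial_as)=\pm p([\mu,q_a](x))=0,\qquad (s,\partial_\xi s)=\pm\tfrac1{12}\xi(\{x,x,x^3\})=0 .
\]
So $(s,\partial_ys)=0$ for all $y\in E\oplus E^*$. Differentiating in the direction $y'$, we obtain
\[
(\partial_{y'}s,\partial_ys)+(s,\partial_y\partial_{y'}s)=0 .
\]
The first term is skew-symmetric in $y,y'$ and the second is symmetric, so both vanish. Up to a constant factor, $\partial_y\partial_{y'}s$ is the Hamiltonian of $S_{y,y'}$. This proves (\ref{main}). \qed

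\begin{Prop}\label{compProp}
As $\GL(V)$-modules,
\begin{gather*}
P^0=\Lambda^2V^*,\qquad P^1=S^4V^*,\qquad P^2\cong S_{(3,3)}V^*,\qquad P^3\cong S_{(4,2,2)}V^*,\\
P^4\cong S_{(5,2,2,1)}V^*\oplus S_{(4,4,1,1)}V^*\oplus S_{(3,3,2,2)}V^* .
\end{gather*}
\end{Prop}

\pf The case $k=0$ is clear. In general, $P^k$ is dual to the quotient $Q^k(V)$ of $\bigoplus_{r+s=k}F^r\ot F^s$ by the relations expressing skew-symmetry and (\ref{inv}). This is a homogeneous polynomial functor of degree $2k+2$. It is determined by the $\mathfrak S_{2k+2}$-module $\Pi_k$, the multilinear part of $Q^k(\bC^{2k+2})$.

Write $\bC^{2k+2}=V_0\oplus\bC e$. The map $w\mapsto w\ot e$ from the multilinear part of $F^k(V_0)$ to $\Pi_k$ is $\mathfrak S_{2k+1}$-equivariant. It is surjective by the computation in Lemma \ref{moveLem}(ii). To see that it is injective, let $w\ne0$ and choose $\xi\in F(V_0)^*$ with $\xi(w)\neq0$. Consider the homomorphism
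\[
F(\bC^{2k+2})\to F(V_0)\oplus F(V_0)^*
\]
into the system of Lemma \ref{cotLem} which is the identity on $V_0$ and sends $e$ to $\xi$. The pull-back of $\omega$ is an invariant form which does not vanish on $(w,e)$. Hence $w\ot e\neq0$ in $\Pi_k$.

Thus the restriction of $\Pi_k$ to $\mathfrak S_{2k+1}$ is given by (\ref{table}). By the branching rule, a diagram can occur in $\Pi_k$ only if all the diagrams obtained from it by removing one box occur in (\ref{table}). For $k=1,2,3$ the only such diagrams are $(4)$, $(3,3)$ and $(4,2,2)$, and each must occur once. For $k=4$ there are four:
\[
(5,2,2,1),\qquad (4,4,1,1),\qquad (3,3,2,2),\qquad (4,2,2,2).
\]
The constituents $(5,2,2)$, $(4,4,1)$ and $(3,3,2,1)$ of the restriction force each of the first three to occur exactly once. Their restrictions exhaust the list, so the fourth does not occur. \qed

A form $\f\in P^1$ is determined by the quartic $\f(v^3,v)$ on $V$. If this quartic does not factor through a proper quotient of $V$, then $E_\f=V\oplus V^*$ and the quartic $S$ has Lagrangian support. So $P^1$ yields the spaces constructed in \cite{AC}.

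\section{Classification of hyper-K\"ahler symmetric spaces}

Let $V=\bC^{2m}=\bH^m$, with quaternionic structure $j$. By the universal property, $j$ extends to an antilinear automorphism of $F(V)$. Its square is $-1$, because every monomial has an odd number of arguments. We define a real structure on $P(V)$ by
\[
(\tau\f)(a,b)=\overline{\f(ja,jb)} ,
\]
and we denote its fixed space by $P(V)^\tau$. This space is preserved by the group
\[
G(V)^\tau=\{\alpha\in G(V)\mid\alpha j=j\alpha\}=\GL(m,\bH)\ltimes U(V)^\tau .
\]
For $\f\in P(V)^\tau$ the kernel of $\f$ is $j$-invariant, so $E_\f$ inherits a quaternionic structure. Let $M_\f$ be the corresponding hyper-K\"ahler symmetric space. Its dimension is $2\,{\rm rank}\,\f$. Its signature is the real signature of the Hermitian form $\f(\cdot,j\cdot)$ modulo its kernel.

\begin{Th}\label{realThm}
The map $\f\mapsto M_\f$ induces a bijection from the set of $G(V)^\tau$-orbits on the finite-dimensional real vector space $P(V)^\tau$ onto the set of isomorphism classes of hyper-K\"ahler symmetric spaces with at most $4m$ linearly independent parallel vector fields.
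\end{Th}

\pf By Proposition \ref{dictProp} we have to classify the metric triple systems $(E,\omega)$ with a quaternionic structure $j$ and $\dim_\bC E/E^{(1)}\le2m$. Each $E_\f$ is of this kind, and forms in the same orbit give isomorphic systems.

The spaces $V$, $F$, $F^{(1)}$, $E$, $E^{(1)}$ and $E/E^{(1)}$ are vector spaces over $\bH$. A homomorphism defined on $F$ commutes with $j$ as soon as its restriction to $V$ does. Given $E$, choose an $\bH$-linear map $V\to E$ which is surjective modulo $E^{(1)}$. Its extension $\pi:F\to E$ is surjective and commutes with $j$. Hence $\f=\pi^*\omega$ lies in $P(V)^\tau$, and $E\cong E_\f$ together with the quaternionic structures.

Suppose that $\pi$ and $\pi'$ are two such surjections. In the proof of Lemma \ref{liftLem} the maps $g$ and $n$ can then be chosen $\bH$-linear. Thus $\pi'=\pi\circ\alpha$ with $\alpha\in G(V)^\tau$, and $\pi^*\omega$ and $\pi'^*\omega$ lie in the same orbit. \qed

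\begin{Cor}\label{boundCor}
A hyper-K\"ahler symmetric space with at most $4m$ linearly independent parallel vector fields has dimension at most $2\dim_\bC F(\bC^{2m})<\infty$. The largest dimension $N(m)$ which occurs is attained on a nonempty Zariski open subset of $P(V)^\tau$.
\end{Cor}

\pf The rank of $\f$ is at most $\dim F$, and it is maximal on a Zariski open set. \qed

The classification also describes the automorphism groups.

\begin{Th}
Let $G_\f\subset G(V)^\tau$ be the stabilizer of $\f\in P(V)^\tau$. Let $N_\f$ be the subgroup of all $\alpha\in G(V)^\tau$ with $\alpha(v)-v\in\ker\f$ for every $v\in V$. Then the group of automorphisms of $M_\f$ fixing the base point is $G_\f/N_\f$.
\end{Th}

\pf This group consists of the linear automorphisms of the tangent space which preserve $g$, the $J_\alpha$ and the curvature tensor. It is therefore the automorphism group of $(E_\f,\omega,j)$. Every element of $G_\f$ induces such an automorphism, and the kernel of this homomorphism is $N_\f$. Given an automorphism $\sigma$, apply the $\bH$-linear version of Lemma \ref{liftLem} to the projection $\pi:F\to E_\f$ and to $\sigma\circ\pi$. The resulting $\alpha$ lies in $G_\f$ and induces $\sigma$. \qed

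We now show how large the dimension and the holonomy can be. The following construction is the Grassmann envelope of a metric $3$-Lie algebra. Such algebras were related to odd symmetric superspaces by Cort\'es \cite{C}.

\medskip\noindent
{\bf Example 1:} Let $(A,\langle\cdot,\cdot\rangle)$ be a real pseudo-Euclidean vector space with an alternating $4$-form $\Phi$. Define a skew-symmetric product by $\langle[a,b,c],e\rangle=\Phi(a,b,c,e)$. Assume that all the skew-symmetric operators $[a,b,\cdot]$ annihilate $\Phi$, so that they are derivations.

Let $\Lambda$ be the complex Grassmann algebra on $\theta_1,\dots,\theta_{2r}$. Let $j$ be its antilinear automorphism with $j\theta_{2i-1}=\theta_{2i}$ and $j\theta_{2i}=-\theta_{2i-1}$. Denote by $\int\xi$ the coefficient of $\theta_1\cdots\theta_{2r}$ in $\xi$, so that $\int j\xi=\overline{\int\xi}$. On $E=A\ot_\bR\Lambda^{\rm odd}$ put
\[
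\{a\ot\xi,\,b\ot\eta,\,c\ot\zeta\}=[a,b,c]\ot\xi\eta\zeta,\qquad
\omega(a\ot\xi,\,b\ot\eta)=\langle a,b\rangle\textstyle\int\xi\eta .
\]
Odd elements of $\Lambda$ anticommute. Hence the product is totally symmetric, and $\omega$ is skew-symmetric and invariant. It is also nondegenerate. The operator
\begin{equation}\label{LEq}
L_{a\ot\xi,\,b\ot\eta}=[a,b,\cdot]\ot\xi\eta
\end{equation}
is a derivation, because $\xi\eta$ is central in $\Lambda$. Finally, $1\ot j$ is a quaternionic structure. So $E$ defines a hyper-K\"ahler symmetric space.

\begin{Th}\label{holThm}
\begin{enumerate}
\item[(i)] A finite-dimensional real Lie algebra embeds into the holonomy algebra of some hyper-K\"ahler symmetric space if and only if it is nilpotent.
\item[(ii)] $N(4r)\ge4^{r+1}$ for all $r\ge1$.
\end{enumerate}
\end{Th}

\pf (i) Holonomy algebras are nilpotent by Corollary \ref{nilCor}. For the converse we use a well-known $3$-Lie algebra, see \cite{GMR}. Let $\gl={\rm sl}(r,\bR)$ with the trace form, and let $\sigma(x,y,z)=\langle[x,y],z\rangle$. Let $A=\bR u\oplus\bR v\oplus\gl$, where $u$ and $v$ are null vectors orthogonal to $\gl$ with $\langle u,v\rangle=1$. Put $u^*=\langle v,\cdot\rangle$ and $\Phi=u^*\wedge\sigma$. For $x,y,z\in\gl$ we have
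\[
[u,x,y]=[x,y],\qquad [x,y,z]=-\sigma(x,y,z)v,\qquad [v,\cdot,\cdot]=0 .
\]
The operator $[u,x,\cdot]=\ad x$ annihilates $u^*$ and $\sigma$. The operator $[x,y,\cdot]$ annihilates $u^*$ and maps $\sigma$ to a form divisible by $u^*$. So both annihilate $\Phi$, and Example 1 applies.

The element $t=\sum_i\theta_{2i-1}\theta_{2i}$ is fixed by $j$. By (\ref{LEq}), the real holonomy algebra contains $\ad x\ot t^k$ for all $x\in\gl$ and $k\ge1$. For $k\le r-1$, multiplication by $t^k$ is nonzero on $\Lambda^{\rm odd}$. Hence, with the elementary matrices $e_{il}$, the map
\[
e_{il}\mapsto\ad e_{il}\ot t^{\,l-i},\qquad 1\le i<l\le r,
\]
embeds the Lie algebra of strictly upper triangular $r\times r$ matrices into the holonomy algebra. By Birkhoff's theorem \cite{Bi}, every nilpotent Lie algebra embeds into one of these.

(ii) In Example 1 take $A=\bR^4$ and $\Phi=\det$. Then $[A,A,A]=A$, so $E/E^{(1)}\cong A\ot\Lambda^1$ has complex dimension $8r$. The symmetric space has $16r$ independent parallel vector fields and dimension $2\cdot4\cdot2^{2r-1}=4^{r+1}$. \qed

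In particular, neither the nilpotency class nor the derived length of the holonomy algebra is bounded independently of $m$.

\section{Low rank and low index}

\subsection{Spaces with four parallel vector fields}

By Corollary \ref{nilCor}, a hyper-K\"ahler symmetric space of positive dimension has at least four independent parallel vector fields. In the minimal case we recover the list obtained in \cite{KO1} for index $4$, now without any assumption on the signature.

\begin{Th}\label{fourThm}
The hyper-K\"ahler symmetric spaces with exactly four linearly independent parallel vector fields are:
\begin{enumerate}
\item[(i)] the flat spaces of signature $(4,0)$ and $(0,4)$,
\item[(ii)] the spaces of signature $(4,4)$ parametrized by the nonzero orbits of $\GL(1,\bH)$ on $(S^4\bC^2)^\tau$,
\item[(iii)] one space of signature $(4,12)$ and one of signature $(12,4)$.
\end{enumerate}
In particular, $N(1)=16$.
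\end{Th}

\pf Let $V=\bC^2$. By (\ref{table}) we have $F^3=0$. By Theorem \ref{finiteThm} it follows that $F=V\oplus F^1\oplus F^2$, with summands of dimensions $2$, $4$ and $2$. They are irreducible under ${\rm SL}(V)$. By Lemma \ref{moveLem}(ii), $P^k=0$ for $k\ge3$. Write a nonzero element of $P(V)^\tau$ as $\f=\f_0+\f_1+\f_2$.

The spaces $P^0$ and $P^2$ are lines, and $\GL(1,\bH)$ acts on their real points by all positive scalars. If $\f=\f_0$, we obtain (i).

Suppose $\f_2\ne0$. This form is ${\rm SL}(V)$-invariant. By Lemma \ref{moveLem}(ii) it is nonzero on $F^2\times V$, and then by (\ref{inv}) it is nonzero on $F^1\times F^1$. By irreducibility both pairings are nondegenerate. The automorphism $v\mapsto v+n(v)$ with $n\in\Hom(V,F^1)$ adds to the quartic $\f_1(v^3,v)$ the term
\[
\f_2(v^3,n(v))+3\f_2(\{n(v),v,v\},v)=4\f_2(v^3,n(v)).
\]
Every quartic has this form for some $n$. The dependence on $n$ is linear and compatible with the real structures, so we can achieve $\f_1=0$ within $U(V)^\tau$. Next, $n\in\Hom(V,F^2)$ leaves $\f_1$ unchanged and adds $\f_2(n(v),v')+\f_2(v,n(v'))$ to $\f_0(v,v')$. So we can also achieve $\f_0=0$. Two orbits remain, distinguished by the sign of $\f_2$. The Hermitian form has real signature $(4,4)$ on $V\oplus F^2$. It is definite on $F^1$, since ${\rm Sp}(1)$ preserves it and acts irreducibly. This gives (iii).

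Finally suppose $\f_2=0$ and $\f_1\ne0$. An element $n\in\Hom(V,F^1)$ adds $\f_1(n(v),v')+\f_1(v,n(v'))$ to $\f_0(v,v')$. This linear map onto the line $P^0$ is nonzero, so we can achieve $\f_0=0$. The group $U(V)$ does not change $\f_1$. The subspace of $V$ orthogonal to $F^1$ is proper and $j$-invariant, hence zero. So $E_\f=V\oplus V^*$, which gives (ii). \qed

\subsection{Spaces of index $\le12$}

\begin{Th}
Let $M$ be a hyper-K\"ahler symmetric space of positive dimension without flat de Rham factor. Suppose that it has index $4p$ and exactly $4m$ linearly independent parallel vector fields. Then $m\le p$, and $M\cong M_\f$ with $V=\bH^m$ and
\[
\f\in(P^0\oplus P^1\oplus\dots\oplus P^{2(p-m+1)})^\tau .
\]
In particular, all spaces of index at most $8$ without flat factor arise from $P^0\oplus P^1\oplus P^2$. Those of index at most $12$ arise from the five modules of Proposition \ref{compProp}.
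\end{Th}

\pf Let $E=E_\f$ be the triple system of $M$. Its centre $Z$ is isotropic. Otherwise a $j$-invariant complement of $Z\cap Z^\perp$ in $Z$ would split off a flat factor. Every $j$-invariant isotropic subspace of $E$ has quaternionic dimension at most $p$, and $Z$ has quaternionic dimension $m$.

Let $k\ge1$ be maximal with $E^{(k)}\ne0$. By Lemma \ref{moveLem}(ii), $\omega(E^{(r)},E^{(s)})=0$ for $r+s>k$. In particular $\f\in P^0\oplus\dots\oplus P^k$. Since $Z=(E^{(1)})^\perp$, the $j$-invariant subspaces
\[
Z=E^{(k)}+Z\subset E^{(k-1)}+Z\subset\dots\subset E^{(\lfloor k/2\rfloor+1)}+Z
\]
are isotropic.

These inclusions are strict. Indeed, suppose $E^{(i)}+Z=E^{(i+1)}+Z$ with $i<k$. Applying $\{E,E,\cdot\}$ and Corollary \ref{nilCor} gives $E^{(i+1)}=E^{(i+2)}$. By the same corollary $E^{(i+1)}=0$, which contradicts the choice of $k$.

Therefore $m+\lceil k/2\rceil-1\le p$. This gives $m\le p$ and $k\le2(p-m+1)$. For $m\ge2$ the last two assertions follow directly. For $m=1$ they follow from the vanishing of $P^k$ for $k\ge3$, shown in the proof of Theorem \ref{fourThm}. \qed

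\end{document}
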